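\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prob}[theorem]{Problem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\def\cF{\mathcal{F}}
\def\cS{\mathcal{S}}

\begin{document}

\title{Coloring simple families of Jordan regions, curves and strings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A family of Jordan regions with disjoint interiors is simple and $k$-touching if no two regions share more than one point and no point lies in more than $k$ regions. Cames van Batenburg, Esperet and M\"uller proved that such a family is $(k+1)$-colorable when $k\ge 490$, and known results on cyclic colorings lower this threshold to $60$. We prove that $k\ge 9$ suffices. For $k\ge 12$ we obtain the same optimal bound for Jordan curves, which may be nested.

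We also show that simple $k$-touching families of strings are $(k+8)$-colorable for every $k$. This proves a conjecture of Esperet, Gon\c calves and Labourel. For large $k$ we reduce the bound to $k+2$, which is optimal.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{Jordan region} is a homeomorphic image of a closed disk in the plane. A finite family $\cF$ of Jordan regions is \emph{touching} if no two of them share an interior point. It is \emph{$k$-touching} if in addition no point belongs to more than $k$ regions, and \emph{simple} if no two regions have more than one point in common. The \emph{intersection graph} $G(\cF)$ has vertex set $\cF$ and an edge for each intersecting pair. A \emph{coloring} of $\cF$ is a proper coloring of $G(\cF)$. As usual, $\chi$ and $\omega$ denote the chromatic number and the clique number.

Reed and Shepherd asked the following.

\begin{prob}[\cite{RS96}]\label{pr:rs}
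Is $\chi(G(\cF))-\omega(G(\cF))$ bounded by a constant over all simple touching families $\cF$ of Jordan regions? Is it bounded by $1$?
\end{prob}

Cames van Batenburg, Esperet and M\"uller~\cite{CEM17} proved that simple $k$-touching families of Jordan regions are $(k+1)$-colorable for $k\ge 490$, and deduced that the difference above is at most $327$. They also report that Ossona de Mendez had earlier shown these families to be $(k+1)$-degenerate for large $k$.

Better constants follow from work on \emph{cyclic colorings} of plane graphs, in which the vertices of each face must receive distinct colors. Put a vertex in each region. Represent a point lying in two regions by an edge, and a point lying in $d\ge 3$ regions by a face of size $d$. Then triangulate the other faces, using new vertices. Any cyclic coloring of this graph colors the family, and if the family is simple the graph can be made $3$-connected. A $3$-connected plane graph with maximum face size $k$ has a cyclic coloring with $k+1$ colors if $k\ge 60$ (Enomoto, Hor\v n\'ak and Jendrol'~\cite{EHJ01}), and with $k+5$ colors in general (Enomoto and Hor\v n\'ak~\cite{EH09}). We know of no smaller threshold or additive constant. Azarija, Erman, Kr\'al', Krnc and Stacho~\cite{AEK12} obtained the bound $k+1$ for all $k\ge3$, but only when the faces of size at least four are pairwise disjoint. In our setting, this means that each region has at most one point lying in four or more regions.

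Our main theorem lowers the threshold to $9$.

\begin{theorem}\label{th:reg}
If $k\ge 9$, then every simple $k$-touching family of Jordan regions has a coloring with $k+1$ colors.
\end{theorem}

The number of colors is optimal: take $k$ regions through one point, and one more region touching each of them elsewhere. The additive constant improves as well.

\begin{corollary}\label{cor:reg}
For every $k$, every simple $k$-touching family $\cF$ of Jordan regions is $(k+3)$-colorable. Hence $\chi(G(\cF))\le\omega(G(\cF))+3$, and $\chi(G(\cF))\le\omega(G(\cF))+1$ whenever $\omega(G(\cF))\ge 9$.
\end{corollary}

\begin{proof}
Plane graphs with faces of size at most $3$, $4$, $5$, $6$ have cyclic colorings with $4$, $6$, $8$, $9$ colors respectively, by the Four Color Theorem and~\cite{Bor84,BSZ99,HK16}. This settles $k\le 6$. For $k\ge 7$, Theorem~\ref{th:reg} gives $\max(10,k+1)\le k+3$ colors. Finally, $\cF$ is $\omega(G(\cF))$-touching.
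\end{proof}

As shown in~\cite{CEM17}, the one-sided contact systems of strings in a question of Hlin\v en\'y~\cite{Hli98} can be thickened into simple touching families of Jordan regions. Theorem~\ref{th:reg} and Corollary~\ref{cor:reg} therefore apply to them too.

\smallskip

A family of Jordan curves is \emph{touching} if no two of its curves cross. The terms \emph{$k$-touching} and \emph{simple} are defined as before, using the points of the curves themselves. Curves may be nested, so the translation into cyclic colorings is no longer available. A bound of $2k+O(1)$ colors was noted in~\cite{CEM17}, together with the next question.

\begin{prob}[\cite{CEM17}]\label{pr:cur}
Do $k+O(1)$ colors suffice for simple $k$-touching families of Jordan curves?
\end{prob}

We show that nesting costs nothing once $k\ge 12$.

\begin{theorem}\label{th:cur}
If $k\ge 12$, then every simple $k$-touching family of Jordan curves has a coloring with $k+1$ colors.
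\end{theorem}

A \emph{string} is a simple arc in the plane, and we use the same terminology for strings as for curves. Esperet, Gon\c calves and Labourel~\cite{EGL16} colored simple $k$-touching families of strings with $3k$ colors, and made the following conjecture.

\begin{conjecture}[\cite{EGL16}]\label{conj:str}
For some constant $c$, all simple $k$-touching families of strings are $(k+c)$-colorable.
\end{conjecture}

We prove it with $c=8$.

\begin{theorem}\label{th:str}
For every $k$, the intersection graph of a nonempty simple $k$-touching family of strings has average degree less than $k+8$. Consequently, the family is $(k+8)$-colorable.
\end{theorem}

Removing a short arc from a Jordan curve leaves a string, so this also answers Problem~\ref{pr:cur} for every $k$. There are simple $k$-touching families of $k+2$ pairwise intersecting strings~\cite{EGL16}. For large $k$, no family needs more colors than these.

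\begin{theorem}\label{th:large}
If $k\ge 10^5$, then every simple $k$-touching family of strings is $(k+2)$-colorable.
\end{theorem}

Throughout, curves and strings are taken to be polygonal, and no string ends on another one. This is no loss of generality~\cite[Observation~2.2]{EGL16}. A \emph{contact point} is a point $p$ lying on at least two members of the family. Its \emph{degree} $d(p)$ is the number of these members, and a \emph{$d$-point} is a contact point of degree $d$.

\medskip

\noindent{\bf Organization of the paper.} Section~\ref{sec:main} proves Theorems~\ref{th:reg} and~\ref{th:cur} by a common discharging argument. Sections~\ref{sec:str} and~\ref{sec:large}, which do not depend on it, treat strings. Section~\ref{sec:ccl} discusses the cases that remain open.

\section{Proof of Theorems~\ref{th:reg} and~\ref{th:cur}}\label{sec:main}

We work on the sphere, where a Jordan curve has two open \emph{sides}. A curve of a family is \emph{empty} if one of its sides meets no curve of the family. The boundaries of touching Jordan regions are empty curves with the same intersection graph as the regions. So it suffices to find a $(k+1)$-coloring of any simple $k$-touching family of Jordan curves in each of two cases:
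\begin{enumerate}[(A)]
\item $k\ge 9$ and all the curves are empty;
\item $k\ge 12$.
\end{enumerate}
Fix $k$ and one of the cases. Suppose that there is a counterexample $\cF$. Choose it with as few curves as possible and, subject to this, with as many contact points as possible. All colorings in this section use $k+1$ colors.

If two disjoint curves have arcs on the boundary of the same component of the complement of a family, we can \emph{join} the first to the second, by pushing a thin finger through this component until it touches the second curve at a new $2$-point. The family remains simple and $k$-touching, and empty curves remain empty.

By the \emph{points} of a curve we mean the contact points on it. By minimality, $G(\cF)$ is connected, has no clique cutset, and has minimum degree at least $k+1$. Thus every curve $x$ satisfies
\begin{equation}\label{eq:deg}
\sum_{p\in x}(d(p)-1)\ge k+1\ge 10.
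\end{equation}
In particular $x$ has at least two points, and at least three if one of them is a $2$-point.

Let $H$ be the connected plane multigraph formed by the curves, with the contact points as vertices. An angle between two consecutive edges at a vertex is \emph{flat} if both edges belong to the same curve, and is a \emph{corner} otherwise. A curve is \emph{flat at $p$} if it forms a flat angle at $p$. Two curves are \emph{consecutive at $p$} if they form a corner there. Since curves do not cross, at least two curves are flat at each contact point.

Exactly one side of an empty curve is a face of $H$, which we call its \emph{cell}. An empty curve is flat at all its points, and these flat angles lie in its cell. The faces that are not cells are called \emph{gaps}. Each gap has a corner, and its corners cut its boundary walk into \emph{walls}, each contained in one curve. A wall contained in an empty curve is a single edge.

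\begin{claim}\label{cl:empty}
A curve that is flat at all its points, with at most one exception, is empty.
\end{claim}

\begin{proof}
Suppose that $x$ is not empty, and is flat at all its points except possibly $p$. Each side of $x$ meets a curve. This curve has at least two points, at most one of them on $x$, so the side contains a contact point $q$. At most one curve through $q$ contains $p$. Hence each side of $x$ meets a curve avoiding $p$. Curves on opposite sides of $x$ can only meet at a point where $x$ is not flat. So the curves through $p$ form a clique cutset, a contradiction.
\end{proof}

\begin{claim}\label{cl:gap}
Each gap has exactly three corners and three walls. The corners are at distinct points, and the walls lie on distinct curves.
\end{claim}

\begin{proof}
Let the walls of a gap $f$ lie on $x_1,\dots,x_r$ in cyclic order, and let the corner between $x_i$ and $x_{i+1}$ be at $p_i$ (indices are modulo $r$). By definition $x_i\ne x_{i+1}$. If $p_{i-1}=p_i$, then $x_i$ has a flat angle in $f$ at each of its other points. It is then empty by Claim~\ref{cl:empty}, and $f$ is its cell, which is absurd. So $p_{i-1}\ne p_i$, and $x_{i-1}\ne x_{i+1}$ since $\cF$ is simple. Moreover, any two of the $x_i$ intersect, as otherwise we could join them and gain a contact point.

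Suppose that $x_1\ne x_4$, so that $x_1,\dots,x_4$ are distinct. For $1\le i\le 4$, let $R_i$ be the side of $x_i$ not containing $f$. These four sets are pairwise disjoint and avoid the four curves. Draw a closed curve that runs through $f$ from the first wall to the third, and returns through $R_3$, the point $x_1\cap x_3$, and $R_1$. Draw another in the same way for the second and fourth walls, so that the two cross exactly once in $f$. They must meet again, which forces $x_1\cap x_3=x_2\cap x_4$. This point lies on all four curves, so it equals both $p_1$ and $p_2$, a contradiction.

Thus $x_{i+3}=x_i$, and so $p_{i+3}=p_i$, for all $i$. A boundary walk does not repeat a directed edge, so $r=3$.
\end{proof}

\begin{claim}\label{cl:three}
At each $3$-point exactly one curve is not flat, and this curve is involved in every corner there. In case (A) there are no $3$-points.
\end{claim}

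\begin{proof}
If all three curves were flat, we could redraw them near the point so that they touch in pairs at three distinct points (a modification used in~\cite{EGL16}). This preserves $G(\cF)$ and emptiness, and increases the number of contact points. So one curve is not flat, and it has one of the other two on each side.
\end{proof}

Let $j(p)$ be the number of curves through $p$ that are not flat at $p$. There are $d(p)-j(p)$ flat angles and $D(p)=d(p)+j(p)$ corners at $p$. We call $p$ \emph{small} if $D(p)<6$. We put $w(p)=(6-D(p))/(d(p)-j(p))$ if $p$ is small, and $w(p)=0$ otherwise. There are five kinds of small points:
\[
\begin{array}{c|ccccc}
(d(p),j(p))&(2,0)&(3,1)&(4,0)&(4,1)&(5,0)\\ \hline
w(p)&2&1&1/2&1/3&1/5
\end{array}
\]
Two kinds of empty curves $x$ are called \emph{poor}. Each has an \emph{anchor} $v$ and a \emph{deficit} $\delta(x)$.
\begin{itemize}
\item A \emph{link} has exactly two points $u,v$, where $u$ is small. By~\eqref{eq:deg}, $d(u)\ge 3$ and $d(v)\ge k+3-d(u)\ge k-2$. Its deficit is $w(u)$.
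\item A \emph{fork} has exactly three points: two $2$-points and a point $v$. By~\eqref{eq:deg}, $d(v)=k$. Its deficit is $1$.
\end{itemize}
A poor curve of deficit $1$ is \emph{tight}. When a point $v$ is understood, the \emph{outer neighbors} of a curve through $v$ are its neighbors that avoid $v$. A tight curve has an anchor of degree $k$ and exactly two outer neighbors. The gap along the edge between the two $2$-points of a fork is the \emph{tip} of the fork. The other two walls of the tip lie on the two outer neighbors, which therefore intersect.

The next claim is the first step of Vizing's fan argument for edge-colorings.

\begin{claim}\label{cl:fan}
Let $x$ be tight, with anchor $v$. In every coloring of $\cF\setminus\{x\}$, the two outer neighbors of $x$ receive the two colors missing at $v$. Moreover, every curve through $v$ has outer neighbors of both these colors.
\end{claim}

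\begin{proof}
The coloring does not extend to $x$, so the $k+1$ neighbors of $x$ have distinct colors. This gives the first assertion. If a curve $y\ne x$ through $v$ had no neighbor of a missing color $\alpha$, we could recolor $y$ with $\alpha$ and give its former color to $x$.
\end{proof}

The following reduction is adapted from those used in~\cite{AEK12} for consecutive vertices of degrees $4,4$ and $4,5,4$ on a face.

\begin{claim}\label{cl:same}
Let $x,x'$ be forks with anchor $v$. Assume that they are consecutive at $v$, or that both are consecutive at $v$ to an empty curve $y$ whose points are $v$ and three $2$-points. Then $x$ and $x'$ have the same outer neighbors.
\end{claim}

\begin{proof}
Suppose that $g$ is an outer neighbor of $x$ but not of $x'$. Delete $x$ and $x'$, and also $y$ in the second situation. The cells of the deleted curves and the gaps along them now lie in one component of the complement. Its boundary contains arcs of $g$ and of both outer neighbors of $x'$. Join $g$ to each outer neighbor of $x'$ that it does not already meet. Both fingers start from $g$, so they can be chosen disjoint.

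By minimality the new family has a coloring. Extend it to $y$, if present, and then to $x'$; each has at most $k$ colored neighbors in its turn. In the resulting coloring of $\cF\setminus\{x\}$, no outer neighbor of $x'$ has the color of $g$. This contradicts Claim~\ref{cl:fan}.
\end{proof}

\begin{claim}\label{cl:two}
Let two forks with anchor $v$ be consecutive at $v$, and let the third wall of the gap between them lie on $a$. Then $a$ is a fork, and at its anchor both its edges form corners with the same curve, which is not flat there. In particular, this does not occur in case (A).
\end{claim}

\begin{proof}
By Claim~\ref{cl:same}, the two forks have the same outer neighbors $a,b$. Let $t,t'$ be the $2$-points where they meet $a$, and let $s=a\cap b$. The gap between the forks and their two tips have walls on $a$ from $t$ to $t'$, from $t$ to $s$, and from $t'$ to $s$. These walls use both edges of $a$ at $t$ and at $t'$, so they cover $a$. Hence $a$ is flat at all its points other than $s$, and is empty by Claim~\ref{cl:empty}. The three walls are then single edges, so $a$ is a fork with anchor $s$. Both its edges at $s$ form corners with $b$. As $d(s)=k>2$, the curve $b$ is not flat at $s$.
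\end{proof}

\begin{claim}\label{cl:between}
In case (A), let $x,y,x'$ be consecutive at $v$ in this order, where $x,x'$ are forks with anchor $v$.
\begin{enumerate}[(a)]
\item The points of $y$ do not consist of $v$ and three $2$-points.
\item If $y$ has only two points $v,v'$, then each of the two curves consecutive to $y$ at $v'$ has at least three points and is not a fork.
\end{enumerate}
\end{claim}

\begin{proof}
Let the third wall of the gap between $x$ and $y$ lie on $a$, and that of the gap between $y$ and $x'$ on $a'$.

(a) Otherwise $a$ and $a'$ meet $y$ at different points, so $a\ne a'$. By Claim~\ref{cl:same}, each of $x,y,x'$ meets both $a$ and $a'$, at $2$-points. Using the cells of these five curves, we obtain a plane drawing of $K_{3,3}$ with parts $\{x,y,x'\}$ and $\{v,a,a'\}$, a contradiction.

(b) The two curves are $a$ and $a'$, and they are distinct as $d(v')>2$. By symmetry we only consider $a$. It meets $x$ at a $2$-point $t$, so it has at least three points. Let $b$ be the other outer neighbor of $x$. If $b=a'$, then the wall on $a$ of the tip of $x$ ends at $v'$. Both edges of $a$ at $t$ then lead to $v'$, which is impossible. So $b$ and $a'$ are distinct neighbors of $a$.

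Color $\cF\setminus\{x\}$, and let $\alpha,\beta$ be the colors of $a,b$. By Claim~\ref{cl:fan}, the two outer neighbors of $x'$ are colored $\alpha$ and $\beta$. One of them is $a'$, which meets $a$ and thus has color $\beta$. If $a$ is a fork, it has $k+1$ neighbors, of which one is uncolored and two are colored $\beta$. We can then change the color of $a$ alone, contradicting the first assertion of Claim~\ref{cl:fan}.
\end{proof}

Give each contact point $p$ the charge $D(p)-6$. Give each curve a charge of $3$ for each point at which it is flat, and subtract $6$ if the curve is empty. The total charge is $-12$. Indeed, Euler's formula gives
\[
\sum_p(\deg_H(p)-6)+\sum_f(2|f|-6)=-12,
\]
where $|f|$ is the number of angles of the face $f$. Here $\deg_H(p)$ is $D(p)$ plus the number of flat angles at $p$. By Claim~\ref{cl:gap}, $2|f|-6$ is twice the number of flat angles of $f$, less $6$ if $f$ is a cell.

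Call a contact point \emph{medium} if its degree is between $4$ and $7$ (it may also be small). We move charge by five rules.

\begin{enumerate}[(R1)]
\item Each curve gives $w(p)$ to each point $p$ at which it is flat.

\item Each poor curve $x$ receives $\delta(x)$ from its anchor.

\item Consider a gap with corners at $v,u,u'$, whose walls $vu$, $vu'$, $uu'$ lie on $x,y,a$ respectively, where $x$ is poor with anchor $v$. The wall $uu'$ is \emph{active} if
\begin{itemize}
\item $y$ is also poor with anchor $v$, and $a$ is flat at some point of this wall (ends included); or
\item we are in case (A), $x$ is a fork, and $u'$ is medium.
\end{itemize}
For each active wall, $a$ gives $\frac12$ to $v$.

\item In case (A), let $x,y,x'$ be consecutive at $v$, where $x,x'$ are forks with anchor $v$, and assume that no edge of $y$ joins $v$ to a medium point. If $y$ has at least three points, then $y$ gives $\frac12$ to $v$. Otherwise the second point of $y$, which has degree at least $8$, gives $\frac12$ to $v$ \emph{through $y$}.

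\item In case (B), a fork that gives charge by (R3) recovers it from its anchor.
\end{enumerate}

\begin{claim}\label{cl:active}
Let $a$ be a curve.
\begin{enumerate}[(a)]
\item Both ends of an active wall have degree at most $7$, and either both are small or one is a $2$-point.
\item Each $2$-point is an end of at most one active wall on $a$.
\item If $a$ is empty, no active wall on $a$ ends at a $3$-point.
\item If an active wall on $a$ joins two $2$-points, then $a$ is a fork as in Claim~\ref{cl:two}.
\end{enumerate}
\end{claim}

\begin{proof}
Part (a) is immediate from (R3). If an active wall on $a$ ends at a $2$-point $u$, then the other curve through $u$ is a fork, and the gap is the one along the edge of this fork from $u$ to its anchor. This gives (b), and with Claim~\ref{cl:two} it gives (d). If the wall ends at a $3$-point, then $a$ forms a corner there with a poor curve, which is flat. By Claim~\ref{cl:three}, $a$ is not flat there. This gives (c).
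\end{proof}

We will show that all final charges are nonnegative, starting with the curves.

\begin{claim}\label{cl:curves}
Every curve $a$ has nonnegative final charge.
\end{claim}

\begin{proof}
After (R1), a point $p$ at which $a$ is flat contributes $3-w(p)$ to the charge of $a$. This is $1$ for a $2$-point, $2$ for a $3$-point, and at least $\frac52$ otherwise.

Suppose first that $a$ is not empty, so that we are in case (B). Assign each active wall on $a$ to a point of this wall at which $a$ is flat. Such a point lies on at most three walls on $a$: one passes through its flat angle, and two end there. If it is a $2$-point, at most two of these are active by Claim~\ref{cl:active}(b). So each point pays for the walls assigned to it.

Suppose next that $a$ is poor, or is empty with two points. After (R1) and (R2) its charge is $0$. It gives nothing by (R4), because of Claim~\ref{cl:two}. By~\eqref{eq:deg} and Claim~\ref{cl:active}, it gives charge by (R3) only if it is a fork and we are in case (B), and then (R5) restores this charge.

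It remains to consider an empty curve $a$ that has at least three points and is not a fork. Call a point \emph{major} if its degree is at least $4$. Let $h$ be the number of major points of $a$, and let $\sigma$ be the sum of $d(p)-1$ over its other points. These other points contribute $\sigma$, and at least $\sigma/2$ after paying for the active walls that end at them. A major point contributes at least $\frac52$ even after (R4), since (R4) takes at most $\frac12$ at each point, and only at points of degree $k$. Any active wall not yet paid for joins two small major points.

If $h\ge 3$, there are at most $h$ such walls, and the final charge is at least $\frac52h-\frac12h-6\ge 0$.

Let $h=2$, with major points $p,q$. At most one edge of $a$ joins them. If it is an active wall, then $p$ and $q$ are small, and $\sigma\ge 12-d(p)-d(q)$ by~\eqref{eq:deg}. The final charge is then at least
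\[
\left(3-\tfrac{d(p)}2-w(p)\right)+\left(3-\tfrac{d(q)}2-w(q)\right)-\tfrac12\ \ge\ \tfrac3{10}+\tfrac3{10}-\tfrac12>0.
\]
Otherwise the final charge is at least $5+\sigma/2-6$, so we may assume that $\sigma=1$. Then $a$ has three points, and $d(p)+d(q)\ge 11$. If neither $p$ nor $q$ is medium, $a$ has charge $1$ after (R1), has no active wall, and gives at most $1$ by (R4). If one of them is medium, $a$ gives nothing by (R4) and has at most one active wall. Its charge after (R1) is at least $\frac12$, because one of $p,q$ has degree at least $6$.

Let $h=1$, with major point $p$. All active walls on $a$ end at $p$. If $p$ is medium, then $\sigma\ge 11-d(p)$ and there are at most two active walls, so the final charge is at least $7-d(p)-w(p)\ge 0$. If $d(p)\ge 8$, there is no active wall. The charge after (R1) is $\sigma-3$, which is nonnegative since $a$ is not a fork. If $a$ gives $\frac12$ by (R4), then $\sigma\ge 4$ by Claim~\ref{cl:between}(a).

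Finally, if $h=0$, there is no active wall and the final charge is $\sigma-6>0$.
\end{proof}

Small points end with charge $0$. Every other point $v$ starts with charge $D(v)-6\ge0$, and we must show that its \emph{loss} (the charge given minus the charge received) is at most $D(v)-6$. We may assume that $v$ gives some charge, so $d(v)\ge7$. Write $d,j,D$ for $d(v),j(v),D(v)$.

\begin{claim}\label{cl:A}
In case (A), the loss of $v$ is at most $D-6$.
\end{claim}

\begin{proof}
Here $D=d$, and the curves through $v$ are cyclically ordered. The \emph{cost} of such a curve $y$ is $\delta(y)$ if $y$ is poor with anchor $v$, is $\frac12$ if $v$ gives charge through $y$, and is $0$ otherwise. Forks cost $1$, and all other curves cost at most $\frac12$. If two consecutive curves have positive cost, then both are poor by Claim~\ref{cl:between}(b), and $v$ receives $\frac12$ from the gap between them. So an interval of curves of positive cost containing no fork causes a loss of at most the cost of its first curve.

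Suppose that no fork has anchor $v$. If all the curves have positive cost, the loss is at most $0$. Otherwise there are at most $\lfloor d/2\rfloor$ maximal intervals of curves of positive cost. For $d\ge 8$, the loss is at most $d/4\le d-6$. For $d=7$, every curve of positive cost is a link whose small point has degree $5$, and the loss is at most $\frac35<d-6$.

Suppose now that some fork has anchor $v$, so $d=k$. Cut the cyclic order into \emph{sectors}. A sector of \emph{length} $g$ consists of a fork, together with the $g-1$ curves and $g$ gaps between it and the next fork (possibly the same one). The lengths add up to $d$, and are at least $2$ by Claim~\ref{cl:two}.

A sector of length $2$ causes a loss of at most $\frac12$. Indeed, if the curve between the two forks has positive cost, then $v$ receives $\frac12$ from each of the two gaps. If it has cost $0$, then $v$ receives at least $\frac12$ by the second part of (R3) or by (R4).

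In a sector of length $g\ge 3$, consider the maximal intervals of curves of positive cost among the $g-1$ intermediate curves. An interval next to a fork causes no loss, thanks to the gap between it and the fork. The other intervals lie among the $g-3$ middle curves, so there are at most $\lfloor g/2\rfloor-1$ of them. The sector therefore causes a loss of at most $\frac12(\lfloor g/2\rfloor+1)$.

For every $g\ge2$, our bound is a multiple of $\frac12$ and is at most $3g/8$. If $d\ge 10$, the total is at most $3d/8\le d-6$. If $d=9$, the sum of the bounds is a multiple of $\frac12$ not exceeding $27/8$, so it is at most $3=d-6$.
\end{proof}

In case (B), $v$ is an anchor, so $D\ge d\ge k-2\ge 10$. The corners at $v$ cut the edges at $v$ into $D$ \emph{slots}. A flat curve occupies one slot, and any other curve occupies two. The slot of a poor curve $x$ with anchor $v$ \emph{costs} $\delta(x)$, and all other slots cost $0$.

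A corner at $v$ is \emph{bare} if it lies between two slots of positive cost and $v$ receives nothing from its gap. The third wall of this gap is then a single edge, whose curve is flat at neither end. Hence the two curves forming a bare corner are links of deficit $1$ or $\frac13$. A \emph{block} is a maximal sequence of slots of positive cost in which successive slots are separated by bare corners.

\begin{claim}\label{cl:block}
In case (B), a block contains at most one tight curve.
\end{claim}

\begin{proof}
Otherwise the block contains successive links $x_0,\dots,x_m$, with $m\ge1$, of which exactly $x_0$ and $x_m$ are tight. Let $u_i$ be the small point of $x_i$, and let $e_i=u_{i-1}u_i$ be the third wall of the gap between $x_{i-1}$ and $x_i$. Since $j(u_i)=1$ for all $i$, the edges $e_i$ lie on a single curve $a$, which is flat at no $u_i$. The other face along $e_i$ is thus a gap having $e_i$ as a wall. Its other two walls lie on intersecting curves $z_i\ni u_{i-1}$ and $z_i'\ni u_i$, on the side of $a$ not containing $v$.

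The outer neighbors of $x_0$ are $a,z_1$, and those of $x_m$ are $a,z_m'$. For $0<i<m$, the two edges of $x_i$ at the $4$-point $u_i$ are flanked by $e_i$ and $e_{i+1}$. The two remaining curves through $u_i$ are flat and lie on the other side of $a$, so one is next to $e_i$ and the other is next to $e_{i+1}$. The outer neighbors of $x_i$ are therefore $a,z_i',z_{i+1}$.

Color $\cF\setminus\{x_0\}$ and let $\beta$ be the color of $z_1$. Then $a$ is not colored $\beta$. If $z_i$ has color $\beta$ and $i<m$, then $z_i'$ does not, so $z_{i+1}$ has color $\beta$ by Claim~\ref{cl:fan}. By induction $z_m$ has color $\beta$. But then $x_m$ has no outer neighbor colored $\beta$, contradicting Claim~\ref{cl:fan}.
\end{proof}

\begin{claim}\label{cl:B}
In case (B), the loss of $v$ is at most $D-6$.
\end{claim}

\begin{proof}
If all corners at $v$ are bare, then no fork has anchor $v$, and by Claim~\ref{cl:block} the loss is at most $1+(D-1)/3\le D-6$. Otherwise each block is followed, in clockwise order, by a slot of cost $0$ or by a corner from whose gap $v$ receives $\frac12$. We count this slot or corner together with the block.

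If no tight curve has anchor $v$, a block of $m$ slots costs at most $(m+1)/3$, and (R5) does not apply. The loss is then at most $D/3\le D-6$.

Otherwise $d=k\ge 12$. By Claim~\ref{cl:block}, a block of $m$ slots costs at most $(m+1)/2$, so the loss due to (R2) and (R3) is at most $D/2$. By Claims~\ref{cl:active} and~\ref{cl:two}, a fork repaid by $v$ in (R5) receives $\frac12$, and is flanked at $v$ by the two edges of a curve that is not flat at $v$. Since $d>3$, different forks give different such curves. The total loss is thus at most $D/2+j/2=d/2+j\le d+j-6=D-6$.
\end{proof}

By Claims~\ref{cl:curves}, \ref{cl:A} and~\ref{cl:B}, all final charges are nonnegative, although their sum is $-12$. This contradiction proves Theorems~\ref{th:reg} and~\ref{th:cur}.\hfill$\Box$

\section{Proof of Theorem~\ref{th:str}}\label{sec:str}

Since strings do not cross, their portions in a small disk around a contact point $p$ can be replaced by pairwise disjoint chords. We call this \emph{separating} the strings at $p$. Part (a) of the next lemma comes from the proof of the bound $3k$ in~\cite{EGL16}. The improvement is obtained by combining it with part (b).

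\begin{lemma}\label{lem:count}
Let $\cS$ be a simple touching family of $n\ge 1$ strings.
\begin{enumerate}[(a)]
\item We have $\sum_p(d(p)-1)<3n$, where the sum is over all contact points.
\item Every set $P$ of contact points satisfies
\[
\sum_{s\in\cS}\max(|s\cap P|-1,0)\le 3|P|\qquad\text{and}\qquad\sum_{p\in P}(d(p)-3)\le n.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Separate the strings at each contact point $p$, and connect the $d(p)$ chords into a tree by $d(p)-1$ arcs of the boundary of the disk. Contracting each string gives a planar graph with $n$ vertices and $\sum_p(d(p)-1)$ edges. It is simple because $\cS$ is simple.

(b) Separate the strings at all contact points outside $P$. The portions of strings between consecutive points of $P$ are now the edges of a plane graph with vertex set $P$. This graph is simple too, which gives the first inequality. The left-hand side of that inequality is at least $\sum_{p\in P}d(p)-n$, which gives the second.
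\end{proof}

\noindent\emph{Proof of Theorem~\ref{th:str}.}
Let $\cS$ have $n$ strings, and let $P$ be the set of contact points of degree at least $4$. Since $d(d-1)=3(d-1)+(d-1)(d-3)$, Lemma~\ref{lem:count} shows that the sum of the degrees in $G(\cS)$ is
\begin{equation}\label{eq:sum}
\sum_p d(p)(d(p)-1)<9n+\sum_{p\in P}(d(p)-1)(d(p)-3)\le 9n+(k-1)n.
\end{equation}
So the average degree is less than $k+8$. The same holds for every nonempty subfamily. Hence $G(\cS)$ is $(k+7)$-degenerate, and thus $(k+8)$-colorable.\hfill$\Box$

\section{Proof of Theorem~\ref{th:large}}\label{sec:large}

Let $k\ge 10^5$, and let $\cS$ be a counterexample with the least number $n$ of strings. Every string has at least $k+2$ neighbors. Put $\nu=n/(k-6)$.

A contact point is \emph{low} if its degree is at most $3$, is a \emph{hub} if its degree exceeds $k/2$, and is \emph{intermediate} otherwise. Let $Q$ be the set of hubs. By Lemma~\ref{lem:count}(b), $|Q|\le 2\nu$. A string is \emph{heavy} if it contains two hubs, or contains an intermediate point, or meets more than $k/6$ strings at low points. The other strings are \emph{light}. A light string contains exactly one hub, and at most $k/6$ of its neighbors avoid this hub.

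\begin{claim}\label{cl:heavy}
At most $84\nu$ strings are heavy.
\end{claim}

\begin{proof}
By Lemma~\ref{lem:count}(b), at most $3|Q|\le 6\nu$ strings contain two hubs. By Lemma~\ref{lem:count}(a), the sum of $d(p)(d(p)-1)$ over the low points is less than $9n$. So at most $54\nu$ strings meet more than $k/6$ strings at low points.

The left-hand side of~\eqref{eq:sum} is at least $(k+2)n$. With $P$ as in~\eqref{eq:sum}, Lemma~\ref{lem:count}(b) now gives
\[
\sum_{p\in P}(k-d(p))(d(p)-3)\le (k-1)n-(k-7)n=6n.
\]
The function $(k-d)(1-3/d)$ is concave in $d$, and is at least $(k-6)/4$ at $d=4$ and at $d=k/2$. Hence the degrees of the intermediate points add up to at most $24\nu$. The claim follows, as $6+54+24=84$.
\end{proof}

For a hub $p$, let $\ell(p)$ be the number of light strings through $p$. If $\ell(p)>0$, the union $X_p$ of these strings is a \emph{star}. Remove from each heavy string a small neighborhood of each hub on it, and call the remaining arcs \emph{pieces}. By Claim~\ref{cl:heavy} and Lemma~\ref{lem:count}(b), there are at most $2\cdot84\nu+3|Q|\le174\nu$ pieces.

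Let $\Gamma$ be the graph on the stars and pieces in which two vertices are adjacent if they intersect and at least one of them is a star. It has $N\le 176\nu$ vertices. We bound its size by the sampling argument of Fox and Pach~\cite{FP10} (see also~\cite{EGL16,CEM17}).

\begin{claim}\label{cl:sparse}
The graph $\Gamma$ has at most $12N$ edges.
\end{claim}

\begin{proof}
For each edge choose a common point of its two ends. This point is low, so it lies on at most three stars and pieces. Keep each vertex independently with probability $\frac12$. An edge \emph{survives} if its ends are the only kept vertices containing its chosen point. This happens with probability at least $\frac18$.

Separate the strings at every contact point that is neither a hub nor the chosen point of a surviving edge. The kept stars and pieces become trees that touch only in pairs, without crossing. So the surviving edges form a planar graph on the kept vertices. Taking expectations gives $|E(\Gamma)|/8\le 3N/2$.
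\end{proof}

\begin{claim}\label{cl:hub}
Every star $X_p$ satisfies $\ell(p)\le k/6+15\deg_\Gamma(X_p)$.
\end{claim}

\begin{proof}
Take a light string $x$ through $p$ and a $(k+2)$-coloring of $\cS\setminus\{x\}$. Fix three colors that are missing at $p$. Each of them appears on a neighbor of $x$. The same holds for any string $y\ne x$ through $p$ whose color appears on no neighbor of $x$ avoiding $p$: otherwise we could recolor $y$ with a missing color and give its former color to $x$. So there is a set $T$ of at least $\ell(p)-k/6$ light strings through $p$, each with neighbors of all three colors.

Let $R$ be the set of strings that have one of the three colors and meet a string of $T$. None of them contains $p$. Each string of $R$ lies in a star adjacent to $X_p$, or has a piece adjacent to $X_p$. A star contains at most three strings of $R$, since its strings have distinct colors. Thus $|R|\le 3\deg_\Gamma(X_p)$, and it remains to show that $|T|\le 5|R|$.

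Let $T_1$ consist of the strings of $T$ that contain a common point of two strings of $R$. Such a point is low, so it lies on only one string of $T$. Lemma~\ref{lem:count}(a), applied to $R$, gives $|T_1|\le 3|R|$.

Let $T_2=T\setminus T_1$. The point $p$ cuts each string of $T_2$ into two halves, one of which meets at least two strings of $R$. Keep only one such half of each string of $T_2$, together with the strings of $R$, and separate the strings of $R$ from each other. Apart from $p$, every contact point now has degree $2$. We obtain a simple planar bipartite graph with parts $T_2$ and $R\cup\{p\}$, in which each vertex of $T_2$ has degree at least $3$. If $T_2\neq\emptyset$, then $3|T_2|\le 2(|T_2|+|R|+1)-4$. Hence $|T_2|\le 2|R|$, as required.
\end{proof}

Summing Claim~\ref{cl:hub} over all stars, and using Claims~\ref{cl:heavy} and~\ref{cl:sparse}, we get
\[
(k-6)\nu-84\nu\ \le\ \sum_{p\in Q}\ell(p)\ \le\ 2\nu\cdot\tfrac k6+15\cdot 24\cdot 176\,\nu .
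\]
Thus $2k/3\le 63450$, which contradicts $k\ge 10^5$. This proves Theorem~\ref{th:large}.\hfill$\Box$

\section{Remarks and open questions}\label{sec:ccl}

The numbers of colors in Theorems~\ref{th:reg}, \ref{th:cur} and~\ref{th:large} are optimal, but we do not claim that the thresholds are. For Jordan regions, the bound $k+1$ fails for $k=2$, since four regions can touch in pairs. It holds for $k=3$ by the Four Color Theorem. This leaves five values.

\begin{prob}
For $4\le k\le 8$, is every simple $k$-touching family of Jordan regions $(k+1)$-colorable?
\end{prob}

When every region has two contact points, this is a question about edge-coloring planar graphs, and Vizing's theorem answers it. In general, two-colored components need not be paths or cycles, and our proof uses only local recoloring. The situation resembles list edge-coloring of planar graphs with $\Delta+1$ colors. There Borodin~\cite{Bor90} reached $\Delta\ge 9$, and Bonamy~\cite{Bon15} needed a much longer argument for $\Delta=8$.

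For strings, the least constant $c$ in Conjecture~\ref{conj:str} lies between $4$ and $8$. The lower bound comes from a simple $3$-touching family of seven pairwise intersecting strings~\cite{EGL16}.

\begin{prob}
Is every simple $k$-touching family of strings $(k+4)$-colorable?
\end{prob}

By Theorem~\ref{th:large}, only finitely many values of $k$ are in question.

\end{document}
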